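\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\set}[1]{\left\{#1\right\}}
\def\cB{{\cal B}}
\def\cE{{\cal E}}
\def\cM{{\cal M}}
\def\e{\epsilon}
\def\ee{{\rm e}}
\def\G{\Gamma}
\def\whp{{\bf whp}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}
\title{{\bf Loose Hamilton Cycles in Random Hypergraphs:\\ Optimal Packings and the $K$-out Model}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fix $r\geq3$ and let $r-1$ divide $n$. We show that there is a constant $c>0$ such that, with high probability and for all $j\leq c\log n$ simultaneously, the random $r$-uniform hypergraph process contains $j$ edge-disjoint loose Hamilton cycles as soon as its minimum degree reaches $j$. We also show that there is a constant $K=K(r)$ such that if each vertex chooses $K$ random edges containing it, then with high probability the chosen edges contain a loose Hamilton cycle. Both results hold for perfect matchings as well, when $r$ divides $n$.
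\end{abstract}

\section{Introduction}
In a random graph, low degrees are the only likely obstruction to Hamiltonicity. Two classical results express this in a strong form. Bollob\'as and Frieze \cite{BF} showed that for fixed $j$ the random graph process acquires $j$ edge-disjoint Hamilton cycles when its minimum degree reaches $2j$. And if low degrees are excluded by letting each vertex choose its own random edges, then a constant number of choices is enough, in fact three \cite{BoF}. We prove results of both kinds for hypergraphs.

Throughout, $r\geq 3$ is fixed, and hypergraphs are $r$-uniform with vertex set $V=[n]$. A {\em loose Hamilton cycle} is a cyclic sequence of $n/(r-1)$ edges covering $V$, in which consecutive edges share exactly one vertex and other pairs of edges are disjoint. A {\em perfect matching} is a partition of $V$ into edges. We always assume the relevant divisibility condition, $(r-1)\mid n$ or $r\mid n$. The {\em random hypergraph process} adds the $r$-subsets of $V$ one at a time in a uniformly random order. We write $H_m$ for the hypergraph after $m$ steps and $\tau_j$ for the first $m$ such that $H_m$ has minimum degree at least $j$.

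Frieze \cite{F} showed that for $r=3$ and $4\mid n$, edge probability $K\log n/n^2$ with $K$ a large constant gives a loose Hamilton cycle \whp\footnote{We write \whp\ for ``with probability tending to 1 as $n\to\infty$''. Logarithms are natural.}. The restrictions on $r$ and $n$ were removed in \cite{DF,DFLS,Fe,FKNP}, and Frieze and P\'erez-Gim\'enez \cite{FP} found the sharp constant. The strongest result to date is due to Le\'on and Liu \cite{LL}: \whp\ $H_{\tau_1}$ has a loose Hamilton cycle. Their paper treats $r=3$ and reports a formally verified extension to all $r\geq 3$. It builds on Kahn's theorem \cite{K1,K2} that \whp\ $H_{\tau_1}$ has a perfect matching. These two results are the case $j=1$ of our first theorem.

\begin{theorem}\label{th1}
There is a constant $c=c(r)>0$ such that \whp, for every $1\leq j\leq c\log n$, the hypergraph $H_{\tau_j}$ contains $j$ edge-disjoint loose Hamilton cycles. The same holds for perfect matchings.
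\end{theorem}

Each cycle uses an edge at every vertex. So, for as long as the minimum degree of the process is at most $c\log n$, it is \whp\ exactly the maximum number of edge-disjoint loose Hamilton cycles. Packings that are optimal up to a factor $1-o(1)$ were found by Ferber, Luh, Montealegre and Nguyen \cite{FLMN} in a denser range, where the average degree is at least a large power of $\log n$.

Our second theorem removes the logarithm altogether. In the {\em $K$-out hypergraph} each vertex independently chooses a uniformly random set of $K$ edges containing it, and we take all the chosen edges.

\begin{theorem}\label{th2}
There is a constant $K=K(r)$ such that \whp\ the $K$-out hypergraph contains a loose Hamilton cycle. The same holds for perfect matchings.
\end{theorem}

The statement for perfect matchings was predicted by Devlin and Kahn \cite{DK}, who proved its fractional relaxation. The closest integral result that we know of is in \cite{FP}. It finds a perfect matching when each vertex makes a small multiple of $\log n$ choices and a small multiple of $n\log n$ uniformly random edges is added.

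Both theorems come from a statement about adding $O(n)$ random edges to a fixed hypergraph in which small sets expand. An {\em attempt} by a vertex $v$ produces nothing with probability $1/2$, and otherwise produces a uniformly random edge containing $v$. Let $A_{n,K}$ be the hypergraph obtained when every vertex makes $K$ attempts, all independent.

A {\em $k$-system} $\cB$ on a set $W\subseteq V$ gives each $v\in W$ a list of $k$ edges containing $v$, called its {\em reserve edges}. They need not lie inside $W$. The {\em heads} of a reserve edge of $v$ are its $r-1$ vertices other than $v$. For $X\subseteq W$ let $\G(X)$ be the set of heads of reserve edges of vertices of $X$. We call $\cB$ {\em $\delta$-expanding} if
\[
|\G(X)|\geq \left(r-1-\tfrac1{20}\right)k|X|\qquad\text{for all $X\subseteq W$ with $|X|\leq\delta n$.}
\]
The vertices of $S=V\setminus W$ have to be covered separately. A {\em seed} for $\cB$ is a matching $P_0$ with at most $n/\log^2n$ edges such that
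\begin{itemize}
\item $P_0$ covers $S$, and each of its edges contains exactly one vertex of $S$;
\item each $v\in W$ has at most $k/4$ reserve edges with a head in $V(P_0)$.
\end{itemize}
If $W=V$ then the empty matching is a seed.

\begin{theorem}\label{th3}
Given $k\geq100r^3$ and $\delta>0$, there are $K$ and $\kappa>0$ such that the following holds for large $n$. Let $\cB$ be a fixed $\delta$-expanding $k$-system on $V\setminus S$. With probability at least $1-\ee^{-\kappa n}$, for every seed $P_0$ the hypergraph $\cB\cup P_0\cup A_{n,K}$ has a loose Hamilton cycle which contains $P_0$ and in which every vertex of $S$ has degree one. The same holds for perfect matchings.
\end{theorem}

The hypothesis is supplied by a routine calculation.

\begin{theorem}\label{th4}
Given $k\geq40$ there is $\delta>0$ such that, for any $W\subseteq V$, a $k$-system on $W$ whose reserve edges are chosen independently and uniformly is $\delta$-expanding with probability $1-O(1/n)$.
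\end{theorem}

To prove Theorem \ref{th3} we start with exponentially many almost complete cycles and fill their gaps one at a time, keeping the family large. The main step is Lemma \ref{key}. It says that as long as the family is large, a constant proportion of all $r$-tuples, whether present or not, could be prescribed as an edge at the cost of a constant factor in the count. It follows that a few fresh random edges at the vertices of a gap will usually fill it. When they do not, we use reserve edges. This opens new gaps, but rarely enough that the number of gaps falls to zero.

Several ingredients have precedents. Proving existence by counting, and transferring information about counts from edges to arbitrary $r$-sets, go back to Johansson, Kahn and Vu \cite{JKV} and Kahn \cite{K1}. Le\'on and Liu \cite{LL} also prescribe the edges at vertices of low degree, split vertices into incoming and outgoing copies, and re-route cycles locally. Lemma \ref{sample} is a version of the union bound over sparse subgraphs that is used to find boosters in random graphs, see for example Lee and Sudakov \cite{LS}. The planted distribution in Lemma \ref{key} is the one used by Mossel, Niles-Weed, Sun and Zadik \cite{MNSZ} to prove the spread lemma. The separation of low-degree vertices in Section \ref{sec1} follows a standard pattern, as in \cite{DK}. We do not use the theorems of these papers. We need only the Chernoff and Azuma--Hoeffding bounds, subadditivity of entropy, and the threshold for isolated vertices.

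\section{Proof of Theorem \ref{th3}}
There are $\ee^{o(n)}$ possible seeds, so it is enough to prove the theorem for one fixed seed $P_0$. We treat cycles and matchings together. Put $N=n/(r-1)$ in the cycle case and $N=n/r$ in the matching case. In both cases $N\leq n\leq rN$.

\subsection{Targets and states}
Let $\Omega$ be the set of {\em tuples} $e=(e(1),\ldots,e(r))$ of distinct vertices. In the matching case a {\em target} is a set of $N$ tuples that partition $V$. Each vertex has one {\em slot}, and a tuple occupies the slots of its vertices.

In the cycle case we view $e$ as the directed path $e(1)\to\cdots\to e(r)$. A {\em target} is a set of $N$ tuples that concatenate to a directed Hamilton cycle on $V$. Its underlying $r$-sets form a loose Hamilton cycle. Each vertex now has two slots, in and out. A tuple occupies the out-slot of its first vertex, the in-slot of its last vertex, and both slots of each other vertex.

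In both cases a target occupies every slot exactly once. A {\em partial target} is a subset $F$ of a target, and its {\em deficiency} is $s=N-|F|$. A slot is {\em free} if $F$ does not occupy it, and $F$ {\em saturates} a vertex if it occupies all of its slots. The set of free slots determines $s$. In the cycle case we will use the following criterion, for nonempty $F$:
\begin{equation}\label{crit}
\begin{gathered}
\text{if the $N-s$ tuples of $F$ concatenate to $q$ vertex-disjoint paths,}\\
\text{then $F$ is a partial target if and only if $q\leq s$.}
\end{gathered}
\end{equation}
Necessity is clear. For sufficiency, note that $F$ misses $(r-1)s-q$ vertices. Regard $s-q$ of them as one-vertex paths, and join the resulting $s$ paths cyclically by $s$ tuples, using the other $(r-2)s$ vertices as interior vertices. For a complete target we put $q=0$.

We next fix the constants. Let $h$ be the binary entropy function and let $a=16(4\ee r)^r$. Choose $0<\theta<1/2$ with $8ar\,h(\theta)\leq1/4$, and put
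\[
\beta=\frac{\theta}{10ar},\qquad \rho=\theta\beta,\qquad \sigma=\frac{\rho^{r-1}}{2^r(r-1)!},\qquad \eta=\frac1{100r^2}.
\]
Choose an integer $L$ with $(1-\sigma)^L\leq\eta/2$. All of these depend only on $r$. Now let $d$ be an integer that is sufficiently large in terms of $r,k,\delta$, let $n$ be sufficiently large in terms of $d$, and put
\[
K=2d+2L,\qquad \e=d^{-1/(4r)},\qquad s_0=\lceil\e N\rceil,\qquad T=4s_0.
\]
Note that $T\leq5\e N$ and that $\e\log d$ is as small as we wish.

We order each edge produced by an attempt of $v$ at random, with $v$ first. The first $2d$ attempts of all the vertices produce a multiset $G$ of at most $2dn$ tuples. Equal tuples from different attempts count as different elements of $G$. Let $\deg v$ be the number of elements of $G$ containing $v$. The other $2L$ attempts of each vertex are called {\em trial attempts}.

A {\em state} is a pair $(P,D)$, where $P$ is a collection of tuples and $D$ is a set of slots. For $G'\subseteq G$ let
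\[
\cM_{G'}(P,D)=\set{M\subseteq G':\ P+M\text{ is a partial target whose set of free slots is }D},
\]
where $+$ denotes multiset union. Put $Z_{G'}(P,D)=|\cM_{G'}(P,D)|$, and omit the subscript when $G'=G$. When $Z(P,D)>0$, all these partial targets have the same deficiency, which we call the deficiency of the state. In particular all members of $\cM(P,D)$ have the same size.

Call a tuple {\em real} if it is an ordering of an edge of $\cB$, an edge of $P_0$, or an edge produced by a trial attempt. We will construct a state of deficiency zero with $Z(P,D)>0$ and all tuples of $P$ real. Call $P$ {\em admissible} if it is a set of tuples of which at most $r$ are not real.

\subsection{Counting partial targets}
A {\em rule} $R$ assigns a set $R(G')\subseteq\Omega$ to every multiset $G'$ of tuples. We write $|G\cap R(G')|$ for the number of elements of $G$ that lie in $R(G')$.

\begin{lemma}\label{sample}
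Fix a family of at most $d^n$ rules. With probability at least $1-\ee^{-n}$, for every rule $R$ in the family and every $G'\subseteq G$ with $|G'|\leq d^{1/4}n$,
\begin{equation}\label{approx}
\left|\,|G\cap R(G')|-dn\frac{|R(G')|}{|\Omega|}\,\right|\leq d^{2/3}n.
\end{equation}
\end{lemma}
\begin{proof}
For a fixed $Q\subseteq\Omega$ the expectation of $|G\cap Q|$ is $dn|Q|/|\Omega|$. Fix $R$ and a set $I$ of at most $d^{1/4}n$ of the $2dn$ attempts. Condition on the outcomes of these attempts, and let $G'$ be what they produce. Then $R(G')$ is fixed and the remaining attempts are independent. Ignoring $I$ changes the difference in \eqref{approx} by at most $|I|\leq d^{2/3}n/2$. So by Hoeffding's inequality \eqref{approx} fails with probability at most $2\exp(-d^{1/3}n/4)$. There are at most $d^n(2\ee d)^{d^{1/4}n}$ choices for $R$ and $I$, and the lemma follows as $d$ is large.
\end{proof}

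We apply this to the rules
\begin{align*}
R_0(G')&=\set{e\in\Omega:\ G'+e\text{ is a partial target}},\\
R_{P,D}(G')&=\set{e\in\Omega:\ Z_{G'}(P+e,D)\geq\theta Z_{G'}(P,D)},
\end{align*}
for all admissible $P$ and all $D$. Given the trial attempts, which are independent of $G$, this is a fixed family of size at most
\[
1+2^{r!(k+1+2L)n}\,(|\Omega|+1)^r\,4^n\leq d^n.
\]
Let $\cE$ be the event that the conclusion of Lemma \ref{sample} holds for this family. It has probability at least $1-\ee^{-n}$.

\begin{lemma}\label{start}
If $\cE$ holds then there is a state $(\emptyset,D_0)$ of deficiency $s_0$ with $Z(\emptyset,D_0)\geq(2d/a)^N$.
\end{lemma}
\begin{proof}
Let $F\subseteq G$ be a partial target of deficiency $s>s_0$. We claim that $|R_0(F)|\geq s^r/2$. Fix $s$ tuples that complete $F$ to a target, and form a new tuple by choosing, for each position $l$, the $l$th vertex of one of them. In the matching case all $s^r$ choices extend $F$. In the cycle case, deleting the $s$ tuples cuts the cycle into $s$ paths, some perhaps single vertices. The new tuple extends $F$ provided it joins two different paths, which gives $s^{r-1}(s-1)$ choices. This proves the claim.

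Hence $dn|R_0(F)|/|\Omega|\geq dn(s/N)^r/(2r^r)$, and this is at least $2d^{2/3}n$ because $(s/N)^r\geq d^{-1/4}$. By \eqref{approx}, at least $dN(s/N)^r/(4r^r)$ elements of $G$ extend $F$. Adding tuples one at a time, we see that the number of partial targets of deficiency $s_0$ in $G$ is at least
\[
\frac1{(N-s_0)!}\prod_{s=s_0+1}^N\frac{dN}{4r^r}\left(\frac sN\right)^r
\geq\frac{d^{N-s_0}}{(4r^r)^N}\left(\frac{N!}{N^N}\right)^r\geq\left(\frac{d}{8(\ee r)^r}\right)^N.
\]
Here we used $d^{s_0}\leq2^N$. There are at most $4^n\leq4^{rN}$ possible sets of free slots, and we take the most frequent one.
\end{proof}

In the next lemma it is essential that $\rho$ does not depend on $d$.

\begin{lemma}\label{key}
Suppose that $\cE$ holds, $P$ is admissible and $Z(P,D)\geq(d/a)^N$. Then at least $\rho|\Omega|$ tuples $e\in\Omega$ satisfy
\[
Z(P+e,D)\geq\frac{\rho}{d}\,Z(P,D).
\]
\end{lemma}
\begin{proof}
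Write $Z=Z(P,D)$, $Z_{G'}=Z_{G'}(P,D)$ and $R=R_{P,D}$. Let $\nu\leq N$ be the common size of the members of $\cM(P,D)$, and let $p=3a/d$. For $G'\subseteq G$ put
\[
\mu(G')=p^{|G'|}(1-p)^{|G|-|G'|},\qquad \pi(G')=\frac{\mu(G')Z_{G'}}{p^\nu Z}.
\]
Thus $\pi$ is the distribution of the set obtained by choosing $M\in\cM(P,D)$ uniformly and adding each other element of $G$ independently with probability $p$.

Call $G'$ {\em typical} if $|G'|\leq8an$ and $Z_{G'}\geq \ee^N$. Since $p|G|\leq6an$, the first condition fails with $\pi$-probability $o(1)$. The second fails with $\pi$-probability at most $\ee^N/(p^\nu Z)\leq(\ee/3)^N$.

Let $G'$ be typical. For $e\in G'$ let $m_e$ be the proportion of members of $\cM_{G'}(P,D)$ that contain $e$. By subadditivity of entropy,
\[
N\leq\log Z_{G'}\leq\sum_{e\in G'}h(m_e).
\]
The terms with $m_e\notin[\theta,1-\theta]$ contribute at most $8an\,h(\theta)\leq N/4$. Every other term is at most $\log2<3/4$. So at least $N$ elements $e\in G'$ have $\theta\leq m_e\leq1-\theta$. For such an $e$, the set $G''=G'-e$ satisfies
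\[
\pi(G'')=\frac{1-p}{p}(1-m_e)\pi(G')\geq\frac{\theta(1-p)}p\pi(G'),
\qquad Z_{G''}(P+e,D)=m_eZ_{G'}\geq\theta Z_{G''}.
\]
In particular $e\in R(G'')$. The map $(G',e)\mapsto(G'',e)$ is injective, so
\[
\sum_{|G''|\leq8an}\pi(G'')\,|G\cap R(G'')|\geq(1-o(1))\frac{\theta(1-p)}pN\geq\frac{\theta}{4ar}\,dn.
\]
As $8a\leq d^{1/4}$, we can apply \eqref{approx} to each term and obtain
\[
\sum_{G''}\pi(G'')\frac{|R(G'')|}{|\Omega|}\geq\frac\theta{4ar}-d^{-1/3}\geq2\beta.
\]
Therefore at least $\beta|\Omega|\geq\rho|\Omega|$ tuples $e\in\Omega$ have $\pi\set{G'':e\in R(G'')}\geq\beta$. The members of $\cM(P+e,D)$ have size $\nu-1$, so for each such $e$,
\[
p^{\nu-1}Z(P+e,D)=\sum_{G''}\mu(G'')Z_{G''}(P+e,D)
\geq\theta\sum_{G'':\,e\in R(G'')}\mu(G'')Z_{G''}\geq\theta\beta p^\nu Z.
\]
Since $\theta\beta p\geq\rho/d$, the lemma follows.
\end{proof}

\subsection{Two ways to change a state}
The first operation lowers the deficiency. Let $Z(P,D)>0$, let $x$ be a tuple all of whose slots lie in $D$, and let $D_x$ be $D$ with these slots removed. A {\em trial at $x$} consists of one new independent attempt by each vertex of $x$. It {\em succeeds} if it produces $r$ edges that can be ordered as tuples $g_0,\ldots,g_{r-1}$ with
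\begin{equation}\label{success}
Z(P+g_0+\cdots+g_{r-1},D_x)\geq d^{-r}Z(P,D).
\end{equation}
The new state has deficiency one less than $(P,D)$. Call $(P,D)$ {\em flexible} if, for some such $x$, a trial at $x$ succeeds with probability at least $\sigma$. This property depends only on $G$, $P$ and $D$.

\begin{lemma}\label{flex}
Suppose that $\cE$ holds, all tuples of $P$ are real, $(P,D)$ has deficiency $s$ with $1\leq s<N$, and $Z(P,D)\geq d^r(d/a)^N$. Then $(P,D)$ is flexible.
\end{lemma}
\begin{proof}
We first find $x$ with $Z(P+x,D_x)\geq Z(P,D)/2$. In the matching case any $r$ vertices with free slots will do. In the cycle case, $D$ determines the number $q$ of paths of $P+M$, the set of their first vertices, the set of their last vertices, and the set of missed vertices. Let $x(1)$ be the last vertex of a path. If $q<s$, complete $x$ with $r-1$ missed vertices. If $q=s$, complete it with $r-2$ missed vertices followed by the first vertex of a path. When $q=s\geq2$, choose this first vertex so that it is not on the same path as $x(1)$ for at least half of the $M\in\cM(P,D)$. Then $x$ is as required: when $q=s=1$ it completes the target, and otherwise \eqref{crit} applies.

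Put $e_0=x$ and apply Lemma \ref{key} $r-1$ times in succession. Its hypotheses hold at each step, because of the spare factor $d^r$ and the $r$ arbitrary tuples allowed in an admissible set. We obtain at least $(\rho|\Omega|)^{r-1}$ sequences $(e_1,\ldots,e_{r-1})$ with
\[
Z(P+e_0+\cdots+e_{r-1},D_x)\geq\tfrac12(\rho/d)^{r-1}Z(P,D)\geq(r-1)!\,d^{-r}Z(P,D).
\]
For each $M$ counted on the left, fix a target containing $P+e_0+\cdots+e_{r-1}+M$. In the cycle case, the $e_i$ appear on it in one of $(r-1)!$ cyclic orders. Relabel $e_1,\ldots,e_{r-1}$ so that $e_0,e_1,\ldots,e_{r-1}$ is the most frequent order, and keep only the $M$ that give this order. In both cases we are left with at least $(\rho|\Omega|)^{r-1}/(r-1)!$ distinct sequences, each with at least $d^{-r}Z(P,D)$ sets $M$.

We now regroup the vertices of the $e_i$. List the residues modulo $r$ as $z_1,\ldots,z_r$ with $z_1=0$ and $z_r=-2$, which is possible since $r\geq3$. With subscripts modulo $r$, define
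\[
g_i(l)=e_{i+z_l}(l)\qquad(0\leq i<r,\ 1\leq l\leq r).
\]
We claim that replacing the $e_i$ by the $g_i$ in any of the retained targets gives a target. This is clear for matchings. In the cycle case, deleting the $e_i$ leaves disjoint paths from $e_i(r)$ to $e_{i+1}(1)$, some perhaps single vertices. Now $g_i$ runs from $e_i(1)$ to $e_{i-2}(r)$, which lies on a different one of these paths. That path leads to $e_{i-1}(1)$, the first vertex of $g_{i-1}$. The interior vertices of the $e_i$ are each used once, so we again have a single Hamilton cycle. This proves the claim, and \eqref{success} follows.

For each $l$, the tuple $g_{-z_l}$ has $x(l)$ in position $l$. Associate with $(e_1,\ldots,e_{r-1})$ the outcome of the trial in which each $x(l)$ produces $g_{-z_l}$ with $x(l)$ moved to the front. This outcome is a success, it determines $(e_1,\ldots,e_{r-1})$, and it has probability $(n/(2|\Omega|))^r$. As $|\Omega|\leq n^r$, the trial succeeds with probability at least
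\[
\frac{(\rho|\Omega|)^{r-1}}{(r-1)!}\left(\frac n{2|\Omega|}\right)^r\geq\sigma.\qedhere
\]
\end{proof}

The second operation, which we call {\em inserting} $f$, adds a tuple of our choice to $P$. It may raise the deficiency. It works for every $G$.

\begin{lemma}\label{insert}
Let $Z(P,D)>0$ and let $(P,D)$ have deficiency $s$, where $|P|+s\leq N/4$. Let $f$ be a tuple that occupies no slot occupied by $P$ and has at most one vertex in $V(P)$. Then there is a state $(P+f,D')$ of deficiency at most $s+3r$ with
\[
Z(P+f,D')\geq Z(P,D)\,d^{-6}\prod_{v\in f}(1+\deg v)^{-2}.
\]
\end{lemma}
\begin{proof}
Start with the family $\cM(P,D)$. We will repeatedly choose a set $Q\subseteq G$, keep only certain members that contain $Q$, and delete $Q$ from each of them. The resulting sets $M$ are distinct, and the partial targets $P+M$ again have a common set of free slots.

In the cycle case we first make room for $f$. Fewer than $N/4$ vertices have $\deg v>8r^2d$. Call a pair of tuples of $G$ {\em light} if the last vertex of one is the first vertex of the other, and this vertex has degree at most $8r^2d$. There are at most $n(8r^2d)^2$ light pairs. A target has $N$ pairs of consecutive tuples, so each $M$ contains at least $N-2(|P|+s)-N/4\geq N/4$ light pairs. It still contains at least $N/5$ after two of its tuples are deleted. Hence we can, twice in succession, choose a light pair $Q$ that lies in at least a $d^{-3}$ proportion of the current family, and delete it. Deleting a tuple raises the deficiency by one and the number of paths by at most one. Deleting the second of two consecutive tuples does not raise the number of paths. So the deficiency now exceeds the number of paths by at least two, and further deletions preserve this.

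Next, in both cases, classify the members $M$ by their set $Q$ of tuples that meet $f$. A vertex lies in at most two tuples of $M$. So $|Q|\leq2r$, and there are at most $\prod_{v\in f}(1+\deg v)^2$ classes. Keep a largest class and delete its $Q$.

Finally add $f$. In the matching case it is disjoint from $P+M$. In the cycle case it forms a new path, or extends a path at one end, so $P+f+M$ is a partial target by \eqref{crit}. The deficiency has risen by at most $4+2r-1\leq3r$.
\end{proof}

\subsection{Filling the gaps}
We must make sure that no vertex loses all its reserve edges before it needs one. For $v\in W$, $X\subseteq W$ and $Y\subseteq V$, let $b(v;X,Y)$ be the number of reserve edges of $v$ with a head in $X\cup Y\cup\G(X\setminus\set v)$. This is nondecreasing in $X$ and $Y$. If $|X|\leq\delta n$ then
\begin{equation}\label{blocked}
\sum_{v\in X}b(v;X,Y)\leq\left(\frac k{10}+1\right)|X|+|Y|.
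\end{equation}
Indeed, list the $(r-1)k|X|$ heads of the reserve edges of $X$ with multiplicity. By expansion, at most $2((r-1)k|X|-|\G(X)|)\leq k|X|/10$ entries belong to vertices that occur more than once. Each edge counted in \eqref{blocked} contains one of these entries, or the only entry of some vertex of $X\cup Y$.

We now describe an algorithm. It maintains a state $(P,D)$ with $Z(P,D)>0$ and all tuples of $P$ real, together with growing sets $X\subseteq W$ and $Y\subseteq V$. Between rounds the following will hold:
\begin{itemize}
\item[(I1)] $V(P)\subseteq X\cup Y\cup\G(X)$;
\item[(I2)] $P$ saturates every vertex of $S\cup X$;
\item[(I3)] $b(v;X,Y)\leq k/2$ for every $v\in W\setminus X$.
\end{itemize}
Begin with a state as in Lemma \ref{start}, and abort if there is none. Insert the edges of $P_0$ one by one, each ordered with its vertex of $S$ in second position. Put $X=\emptyset$ and $Y=V(P_0)$. Then (I1)--(I3) hold by the definition of a seed.

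While the deficiency is positive, and for at most $T$ rounds, perform the three steps below. All choices are made by a fixed procedure that looks only at $G$, $\cB$, $P_0$ and the trial attempts exposed so far. Let $X^\circ,Y^\circ$ denote the values of $X,Y$ at the start of the round.

\medskip\noindent{\bf Step 1.} If the state is not flexible, abort. Otherwise choose $x$ as in the definition of flexibility, and make $L$ trials at $x$ using unexposed trial attempts. If one succeeds, move to the state in \eqref{success} and add the vertices of $g_0,\ldots,g_{r-1}$ to $Y$. If none succeeds, call the round {\em bad}. In that case abort if there have now been more than $\eta T$ bad rounds, and otherwise add the vertices of $x$ to $X$.

\medskip\noindent{\bf Step 2.} While some $v\in W\setminus X$ has $b(v;X,Y)>k/2$, add it to $X$.

\medskip\noindent{\bf Step 3.} Order $X\setminus X^\circ$ as $v_1,v_2,\ldots$ so that $b(v_i;X_i,\emptyset)\leq k/10+1$, where $X_i=\set{v_1,\ldots,v_i}$. For each $i$ in turn, if $P$ does not yet saturate $v_i$, choose a reserve edge $f$ of $v_i$ with no head in $V(P)$. If $v_i\notin V(P)$, order $f$ with $v_i$ second. Otherwise we are in the cycle case, and we put $v_i$ first or last so that $f$ takes the slot of $v_i$ not occupied by $P$. Insert $f$.

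\medskip
A completed round clearly restores (I1)--(I3). We check that the steps can be carried out.

{\em There are enough trial attempts.} The vertices of $x$ are not saturated by $P$, so by (I2) they lie in $W\setminus X^\circ$. By the end of the round each of them lies in a new tuple of $P$. A vertex in two tuples of $P$ is saturated. So each vertex belongs to $x$ in at most two rounds, and its $2L$ trial attempts suffice.

{\em The sets stay small.} At most $r\eta T$ vertices enter $X$ in Step 1. By monotonicity, every other $v\in X$ has $b(v;X,Y)>k/2$. So, as long as $|X|\leq\delta n$, \eqref{blocked} gives
\[
\frac k2\,(|X|-r\eta T)\leq\left(\frac k{10}+1\right)|X|+|Y|,
\]
and hence $|X|\leq2r\eta T+4|Y|/k$. Also $|Y|\leq r^2T+r|P_0|$ and $|P_0|=o(n)$. By the choice of $\eta$ and $k$,
\begin{equation}\label{small}
|X|+|P_0|\leq\frac T{50r}+\frac T{25r}+o(n)\leq\frac T{10r}.
\end{equation}
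The right-hand side is less than $\delta n-r$, and $X$ grows by at most $r$ vertices at a time. So \eqref{small} holds throughout. In particular there are at most $T/(10r)$ insertions in all. The deficiency is therefore always at most $s_0+3T/10\leq T$, and $|P|\leq(r+1)T$. Since $(r+2)T\leq N/4$, the size condition of Lemma \ref{insert} always holds.

{\em Step 3 is possible.} By \eqref{blocked}, every nonempty $U\subseteq X\setminus X^\circ$ contains a vertex $v$ with $b(v;U,\emptyset)\leq k/10+1$. So we can construct the ordering from its last vertex backwards. When we come to $v_i$,
\[
V(P)\subseteq\bigl(X^\circ\cup Y^\circ\cup\G(X^\circ)\bigr)\cup(Y\setminus Y^\circ)\cup\bigl(X_{i-1}\cup\G(X_{i-1})\bigr).
\]
The number of reserve edges of $v_i$ with a head in $V(P)$ is thus at most
\[
b(v_i;X^\circ,Y^\circ)+b(v_i;\set{v_i},Y\setminus Y^\circ)+b(v_i;X_i,\emptyset)
\leq\frac k2+\left(\frac k{10}+1+r^2\right)+\left(\frac k{10}+1\right)<k.
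\]
Here we used (I3) for the first term, and \eqref{blocked} with $|Y\setminus Y^\circ|\leq r^2$ for the second. So $f$ exists.

\medskip
If $T$ rounds were completed, the deficiency would be at most
\[
s_0+\frac{3T}{10}-(1-\eta)T<0,
\]
which is impossible. So unless the algorithm aborts, it reaches deficiency zero. Then $P+M$ is a target for any $M\in\cM(P,D)$. It lies in $\cB\cup P_0\cup A_{n,K}$ and contains $P_0$. Each vertex of $S$ is saturated by its edge of $P_0$, and so has degree one.

It remains to bound the probability of aborting. Given $G$ and everything exposed earlier, a round is bad with probability at most $(1-\sigma)^L\leq\eta/2$. (We do not condition on $\cE$ here.) By the Azuma--Hoeffding inequality, the probability of more than $\eta T$ bad rounds is at most $\exp(-\eta^2T/2)$.

We claim that if $\cE$ holds then the algorithm aborts for no other reason. The initial state exists by Lemma \ref{start}. At any stage, the tuples inserted so far lie in some set $U$ of exactly $T$ vertices, and each vertex is in at most two of them. By the AM--GM inequality and $T\geq4\e n/r$,
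\[
\prod_{v\in U}(1+\deg v)\leq\left(1+\frac{2rdn}T\right)^T\leq d^{2T}.
\]
So the insertions divide $Z(P,D)$ by at most $d^{6T}d^{8T}$ in total, and the successful trials divide it by at most $d^{rT}$. As $T\leq5\e N$ and $\e\log d$ is small, we always have
\[
Z(P,D)\geq(2d/a)^Nd^{-(r+14)T}\geq d^r(d/a)^N.
\]
By Lemma \ref{flex} the state is flexible at the start of every round, which proves the claim.

The algorithm therefore aborts with probability at most $\ee^{-n}+\exp(-\eta^2T/2)$, which is exponentially small in $n$. Theorem \ref{th3} follows. \qed

\section{Proof of Theorems \ref{th4} and \ref{th2}}
For Theorem \ref{th4}, fix $X\subseteq W$ with $|X|=x$ and expose the $(r-1)kx$ heads of its reserve edges one at a time. Each repeats an earlier head with conditional probability at most $2rkx/n$. If $X$ fails to expand, there are more than $kx/20\geq2x$ repeats. The probability that some set of size $x$ fails to expand is therefore at most
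\[
\binom nx2^{rkx}\left(\frac{2rkx}n\right)^{2x}\leq\left(\frac{Cx}n\right)^x,\qquad C=4\ee r^2k^22^{rk}.
\]
Take $\delta=1/(2C)$. The sum over $1\leq x\leq\delta n$ is at most $\sum_{x\geq1}(Cx/n)2^{1-x}=O(1/n)$. \qed

\medskip
For Theorem \ref{th2}, let $k=100r^3$, take $\delta$ from Theorem \ref{th4} and then $K$ from Theorem \ref{th3}. We can generate the $(k+K)$-out hypergraph by letting each vertex draw independent uniform edges containing it until it has $k+K$ different ones. The first $k$ draws of each vertex form a $k$-system on $V$, which is \whp\ $\delta$-expanding. Keeping each of the next $K$ draws with probability $1/2$ gives an independent copy of $A_{n,K}$. Now apply Theorem \ref{th3} with the empty seed. \qed

\section{Proof of Theorem \ref{th1}}\label{sec1}
We run the process in continuous time. For each $r$-set $e$ and each $v\in e$, take an independent Poisson process of rate $1/\bigl(r\binom{n-1}{r-1}\bigr)$. We call its points {\em arrivals of $e$ owned by $v$}. Let $H(t)$ consist of the $r$-sets that have arrived by time $t$. The first arrivals of the $r$-sets come in uniformly random order, so this generates the random hypergraph process. Different vertices own independent streams of arrivals. The stream of $v$ has rate $1/r$ and consists of independent uniform edges containing $v$.

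Put
\[
\lambda=\log n,\qquad H^-=H(\lambda-\log\lambda),\qquad H^+=H(2\lambda),\qquad \gamma=\frac1{5r},\qquad \ell=10r.
\]
Let $k=100r^3$, and take $\delta$ and $K,\kappa$ from Theorems \ref{th4} and \ref{th3}. Let $J=\lfloor c\lambda\rfloor$ and $\Delta=3r\ell J$. A binomial or Poisson variable with mean $m$ is at most $\alpha m$ with probability at most $\exp(-(1-\alpha+\alpha\log\alpha)m)$, for $0<\alpha<1$. So we can fix $c>0$ small enough that $JKr\log2\leq\lambda/4$ and that, for large $n$, such a variable $\xi$ satisfies
\begin{align}
\Pr(\xi<kJ)&\leq n^{-\gamma}&&\text{if }m\sim\lambda/(4r),\label{t1}\\
\Pr(\xi<\Delta)&\leq n^{-1+\gamma/2}&&\text{if }m\sim\lambda,\label{t2}\\
\Pr(\xi<J)&\leq n^{-3/2}&&\text{if }m\sim2\lambda.\label{t3}
\end{align}

Let $S$ be the set of vertices that own fewer than $kJ$ arrivals in $[0,\lambda/4]$, and let $W=V\setminus S$. Split the first $kJ$ arrivals owned by each $v\in W$ into $J$ consecutive lists of length $k$. This gives $k$-systems $\cB_1,\ldots,\cB_J$ on $W$. Given $S$, each is distributed as in Theorem \ref{th4}.

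Next take $JK$ disjoint intervals of length $r\log2$ in $(\lambda/4,\lambda/2]$. The first arrival owned by $v$ in such an interval, if there is one, is distributed as the outcome of an attempt by $v$. So we obtain copies $A_1,\ldots,A_J$ of $A_{n,K}$ that are independent of the $\cB_i$. All of the $\cB_i$ and $A_i$ lie in $H^-$. With probability at least $1-J(O(1/n)+\ee^{-\kappa n})=1-o(1)$, the conclusion of Theorem \ref{th3} holds for every pair $(\cB_i,A_i)$. That conclusion covers all seeds, so we may choose the seeds after seeing the whole process.

\begin{lemma}\label{local}
The following hold \whp, where distances are measured in $H^+$.
\begin{itemize}
\item[(a)] $H^-$ has an isolated vertex, $H^+$ has minimum degree at least $J$, and $|S|\leq n^{1-\gamma/2}$.
\item[(b)] No $r$-set arrives twice by time $2\lambda$, and no pair of vertices lies in three edges of $H^+$.
\item[(c)] Every vertex has fewer than $\ell$ vertices of $S$ within distance two.
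\item[(d)] If $u$ has degree less than $\Delta$ in $H^-$, then no vertex of $S\setminus\set u$ is within distance two of $u$.
\end{itemize}
\end{lemma}
\begin{proof}
The expected number of isolated vertices of $H^-$ is $\lambda$, and the usual second moment calculation shows that \whp\ there is one. The rest of (a) follows from \eqref{t3}, \eqref{t1} and Markov's inequality. The expected numbers of violations of the two parts of (b) are $O(\lambda^2/n^{r-2})$ and $O(\lambda^3/n)$.

For (c) and (d), note that each $r$-set is in $H^+$ with probability $O(\lambda/n^{r-1})$. So the expected number of connected sets of between $1$ and $2\ell$ edges in $H^+$ is at most $n\lambda^{O(1)}$.

If (c) fails, then one of these sets $Q$ contains $\ell$ vertices of $S$. Fix $Q$ and the $\ell$ vertices. Each of them must own fewer than $kJ$ arrivals in $[0,\lambda/4]$ of $r$-sets outside $Q$. These $\ell$ events are independent of each other and of the event $Q\subseteq H^+$. By \eqref{t1}, (c) fails with probability at most $n\lambda^{O(1)}n^{-\gamma\ell}=o(1)$.

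If (d) fails, then one of these sets $Q$ contains such a vertex $u$ and a vertex $v\in S\setminus\set u$. Fix $Q,u,v$. The number of edges of $H^-$ outside $Q$ that contain $u$ but not $v$ is binomial with mean asymptotic to $\lambda$. It is independent of the arrivals owned by $v$ and of the arrivals of members of $Q$. Treating $v$ as before and using \eqref{t2}, we see that (d) fails with probability at most $n\lambda^{O(1)}n^{-1+\gamma/2}n^{-\gamma}=o(1)$.
\end{proof}

Assume (a)--(d) and the conclusion of Theorem \ref{th3} for all the pairs $(\cB_i,A_i)$. The rest of the argument is deterministic. Fix $1\leq j\leq J$ and let $H=H_{\tau_j}$. By (a), $H^-\subseteq H\subseteq H^+$.

We go through the vertices $v\in S$ and choose $j$ edges of $H$ containing $v$. We require that they contain no other vertex of $S$ and are disjoint from all edges chosen for earlier vertices. If $v$ has degree less than $\Delta$ in $H^-$, then by (d) any $j$ of its edges will do. Otherwise, only the other vertices of $S$ within distance two of $v$ can interfere. By (c), these vertices and their chosen edges cover at most $r\ell J$ vertices, none of which is $v$. By (b) they rule out at most $2r\ell J$ edges at $v$, which leaves at least $\Delta-2r\ell J\geq j$.

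For $i\leq j$, let $P_i$ consist of the $i$th chosen edge of each vertex of $S$. This is a matching with $|S|\leq n/\log^2n$ edges. If $u\in W$, then by (c) at most $r\ell$ vertices of $V(P_i)$ share an edge of $H^+$ with $u$. By (b), at most $2r\ell\leq k/4$ reserve edges of $u$ in $\cB_i$ have a head in $V(P_i)$. Thus $P_i$ is a seed for $\cB_i$.

We therefore get a loose Hamilton cycle, or a perfect matching, $C_i\subseteq\cB_i\cup P_i\cup A_i\subseteq H$ in which the edges meeting $S$ are exactly those of $P_i$. The matchings $P_1,\ldots,P_j$ are pairwise edge-disjoint. The other edges of $C_i$ lie in $\cB_i\cup A_i$. For different $i$ these hypergraphs come from different arrivals, so by (b) they are edge-disjoint too. Hence $C_1,\ldots,C_j$ are edge-disjoint, as Theorem \ref{th1} requires. \qed

\end{document}
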